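\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{mresult}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\univ}{\Sigma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ideal}{\mathop{\downarrow}}

\title{Tight Approximation Algorithms for\\ Submodular Maximization over Poset Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When decisions have prerequisites, the possible selections are the ideals of a poset, and \emph{poset matroids} (distributive supermatroids) are the constraints which play the role of matroids.
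Gottschalk and Peis showed in 2015 that the greedy algorithm is a $1/2$-approximation for maximizing a monotone DR-submodular function over a poset matroid.
The ratio $1-1/e$, which is optimal for ordinary matroids, was known only for special posets or for cardinality and knapsack constraints.

We close this gap with a randomized $(1-1/e-\varepsilon)$-approximation algorithm for every poset matroid, running in time polynomial in $1/\varepsilon$ and the size of the poset.
For fixed $\varepsilon$, the same ratio holds after adding a constant number of order-consistent knapsack constraints.
We build on the scaffolding method which Streit and Garg introduced for matroidal prerequisite systems: take a point of a polymatroid relaxation, and then fill in the prerequisites it lacks.
Our fill-in moves tokens down the poset over a sequence of rounds.
Given any scaffold, it produces either a good solution or a hyperplane separating the scaffold from the optimum.
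\end{abstract}

\section{Introduction}\label{sec:intro}

Many selection problems combine prerequisites with diminishing returns.
A sensor must be installed before it is upgraded, and a coarse experiment must be run before it is refined.
In such cases the first step is often worth at least as much as any step which builds on it.
The prerequisites form a poset $(\univ,\preceq)$ on a finite alphabet of decisions, and the selections which respect them are its \emph{ideals}, the downward closed sets.
Call a letter $x\notin I$ \emph{available} at an ideal $I$ if $I+x$ is an ideal.
A function $f$ on the ideals is \emph{DR-submodular} \cite{GP15} if
\begin{equation}\label{eq:dr}
    f(I+x)-f(I)\geq f(J+y)-f(J)
\end{equation}
whenever $I\subseteq J$ are ideals, $x\preceq y$, and $x$ and $y$ are available at $I$ and $J$ respectively.
When no two letters are comparable, this is ordinary submodularity.

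\emph{Poset matroids} \cite{DIW72,Tar90,BNP98} extend matroids in the same way.
A poset matroid is a nonempty family $\F$ of ideals, called \emph{feasible}, with two properties.
Every ideal contained in a feasible ideal is feasible, and for all $X,Y\in\F$ with $|X|<|Y|$ there is $y\in Y\setminus X$ with $X+y\in\F$.
On an antichain these are the matroids, and on a disjoint union of chains they are the integral polymatroids.

We study the maximization of a monotone DR-submodular function over a poset matroid.
For matroids, the greedy ratio of $1/2$ \cite{FNW78} was improved to $1-1/e$ by the continuous greedy algorithm \cite{CCPV11}.
For poset matroids, Gottschalk and Peis \cite{GP15} proved that greedy achieves $1/2$, and that it achieves $1-1/e$ under a cardinality constraint.
Maehara, Nakashima, and Yamaguchi \cite{MNY22} later adapted continuous greedy to ideals, and obtained $1-1/e$ for order-consistent knapsack constraints.
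The gap between $1/2$ and $1-1/e$ for general poset matroids remained open; to our knowledge, no ratio above $1/2$ was known.
Our first result determines the answer.
Throughout, $f$ is given by a value oracle and $\F$ by a membership oracle.

\begin{mresult}[Theorem~\ref{thm:main}]\label{mr:main}
    Let $\F$ be a poset matroid on $(\univ,\preceq)$, and let $f$ be monotone and DR-submodular with $f(\varnothing)=0$.
    For every $\varepsilon>0$, a randomized algorithm running in $\poly(|\univ|,1/\varepsilon)$ time outputs $A\in\F$ with
    \[
        \E[f(A)]\geq(1-1/e-\varepsilon)\cdot\max_{O\in\F}f(O).
    \]
\end{mresult}

The constant cannot be improved.
Already for a cardinality constraint on an antichain, any better constant requires superpolynomially many value queries \cite{NW78,Von13}, and is NP-hard to achieve for explicit coverage functions \cite{Fei98}.

Our starting point is the \emph{scaffolding} method of Streit and Garg \cite{SG26}.
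They compose a rank function with the ideal operator to obtain a polymatroid, take a point of its polytope as a scaffold, and fill in the prerequisites that the scaffold lacks.
In their setting the filled-in letters may be worthless, and the guarantee degrades with the rank of a principal ideal.
Under Eq.~\ref{eq:dr}, a missing prerequisite is worth at least as much as the letter which needs it.
This suggests paying for the fill-in by moving the scaffold's own mass down the poset.

Two obstacles stand in the way.
First, a letter may lack several prerequisites, and sending its mass to the wrong one can violate the poset matroid (Example~\ref{ex:slide}).
Second, a prerequisite may be wanted by several letters, and our analysis needs them to share its cost in an orderly way.
We overcome both by cutting the scaffold into tokens and inserting it many times over, while the capacity of each letter grows.
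Gaps opened by the growth are filled by the oldest tokens above them, and only the newest tokens are steered by the poset matroid.
The ages of the tokens then describe a trajectory along which the continuous greedy analysis can be carried out.
This yields a linear inequality, which we use to improve the scaffold.

Since tokens only move down, the fill-in never increases a cost which is \emph{order-consistent}, meaning that $x\preceq y$ implies that $x$ costs no more than $y$.
This gives a common generalization of the guarantee of \cite{MNY22} for knapsacks on a poset, and of the guarantee of \cite{CVZ10} for a matroid with knapsacks.

\begin{mresult}[Theorem~\ref{thm:knap}]\label{mr:knap}
    For every fixed $d$ and $\varepsilon>0$, there is a randomized polynomial-time $(1-1/e-\varepsilon)$-approximation algorithm for monotone DR-submodular maximization subject to a poset matroid and $d$ order-consistent knapsack constraints.
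\end{mresult}

We have not optimized the running times.
We also do not address deterministic algorithms, non-monotone objectives, or supermatroids on non-distributive lattices.

\paragraph{Overview}
Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:prelim} collects background.
Section~\ref{sec:relax} studies the relaxation.
There, Lemma~\ref{lem:keys} gives two families of valid inequalities, and Lemma~\ref{lem:slide} shows that mass can always be moved toward some missing prerequisite.
Section~\ref{sec:fill} presents the fill-in procedure, Algorithm~\ref{alg:fill}.
We show in Section~\ref{subsec:feas} that it fails only when the scaffold violates a valid inequality, and in Section~\ref{subsec:value} that success yields an inequality comparing its output with the optimum.
Section~\ref{sec:search} uses these inequalities to search for a good scaffold, proving Main Result~\ref{mr:main} in Section~\ref{subsec:main} and Main Result~\ref{mr:knap} in Section~\ref{subsec:knap}.

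\section{Related Work}\label{sec:related}

Supermatroids were introduced by Dunstan, Ingleton, and Welsh \cite{DIW72}.
For the distributive case, Tardos \cite{Tar90} proved an intersection theorem, and Barnabei, Nicoletti, and Pezzoli \cite{BNP98} gave several axiomatizations.
Maehara and Nakashima \cite{MN22} connected the rank functions of supermatroids with DR-submodularity, and studied greedy algorithms for supermatroids on modular lattices.
On the integer lattice, Soma and Yoshida \cite{SY18} obtained $1-1/e-\varepsilon$ for polymatroid constraints, and Ene and Nguyen \cite{EN16} gave a reduction to set functions.
These last two works concern disjoint unions of chains, where a letter never has two incomparable prerequisites.

The closest works to ours are \cite{GP15} and \cite{MNY22}.
Both charge a letter of the optimum to a missing prerequisite, as we do.
The fractional solutions we call \emph{settled} are the points of the median complex used in \cite{MNY22}, and our extension $F$ is their multilinear extension.
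Their algorithm moves continuously through this complex, and order-consistency ensures that any downward movement of mass respects the budgets.
Poset matroids have no such property, which is the first obstacle above.

Matroidal prerequisite systems \cite{SG26} also combine a poset with a matroid, but there a prerequisite may be met by the span of other letters.
Streit and Garg observe that their systems differ from poset matroids, and they do not consider the present problem.
We take from them the polymatroid relaxation and the plan of scaffolding followed by fill-in, but we use none of their theorems.

Several other ingredients are standard.
Returning either a solution or a violated inequality is the round-or-cut paradigm \cite{CFLP00}, and our search over scaffolds is the relaxation method for linear inequalities \cite{MS54}.
The weights in Theorem~\ref{thm:cert} discretize the integrating factor from the analysis of continuous greedy \cite{CCPV11}; similar weights drive non-oblivious local search \cite{FW14}.
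The rule of filling a gap with the oldest token above it resembles Sch\"utzenberger's promotion of labeled posets \cite{Sch72}.
Finally, the enumeration in Section~\ref{subsec:knap} follows \cite{CVZ10,KST13}.

\section{Preliminaries}\label{sec:prelim}

Let $n\triangleq|\univ|$.
We write $\chi_X$ for the characteristic vector of $X\subseteq\univ$, and $v(X)\triangleq\sum_{y\in X}v(y)$ for a vector $v\in\mathbb{R}^\univ$.
The objective $f$ is always monotone and DR-submodular, with $f(\varnothing)=0$.

\paragraph{Order}
Let $\D$ be the family of ideals, which is closed under union and intersection.
We write $x\prec y$ if $x\preceq y$ and $x\neq y$, and $\ideal X$ for the smallest ideal containing $X$.
The following fact is used often.
If $I\subseteq J$ are ideals and the letters of $J\setminus I$ are added to $I$ in the order of a linear extension, then each letter is available when it is added.

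\paragraph{Diminishing Returns}
For $g:\D\to\mathbb{R}$, an ideal $I$, and an arbitrary letter $y$, define
\[
    (g/I)(y)\triangleq g(I\cup\ideal y)-g\big(I\cup(\ideal y-y)\big).
\]
This is the return of $y$ once its prerequisites have been granted for free.
It is zero if $y\in I$, and it equals $g(I+y)-g(I)$ if $y$ is available at $I$.

\begin{lemma}\label{lem:dr}
    Let $g:\D\to\mathbb{R}$ be monotone and DR-submodular, and let $I,J\in\D$.
    \begin{enumerate}
        \item If $I\subseteq J$, $x$ is available at $I$, and $x\preceq y$, then $(g/I)(x)\geq(g/J)(y)$.
        \item $g(I\cup J)\leq g(I)+\sum_{y\in J}(g/I)(y)$.
        \item $g(I\cup J)+g(I\cap J)\leq g(I)+g(J)$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    For 1, if $y\in J$ then the right side is zero and monotonicity applies.
    Otherwise $y$ is available at the ideal $J\cup(\ideal y-y)$, and Eq.~\ref{eq:dr} applies.
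    For 2, add the letters of $J\setminus I$ to $I$ along a linear extension.
    When $y$ is added, the current ideal contains $I\cup(\ideal y-y)$, so the gain is at most $(g/I)(y)$.
    For 3, add the letters of $J\setminus I$ in the same order to both $I\cap J$ and $I$, and compare the gains using Eq.~\ref{eq:dr}.
\end{proof}

\paragraph{Rank}
The \emph{rank} $\rho(I)$ of an ideal is the largest size of a feasible ideal contained in it.
So, $I\in\F$ if and only if $\rho(I)=|I|$.
By the exchange axiom, every feasible ideal inside $I$ extends to one of size $\rho(I)$ inside $I$.
Hence $\rho(I)$ can be computed by scanning $I$ along a linear extension and adding each letter which keeps the current set a feasible ideal.
The next lemma is known \cite{BNP98,MN22}, and we include the short proof.

\begin{lemma}\label{lem:rank}
    The rank is monotone and DR-submodular, and $(\rho/I)(y)\in\{0,1\}$ for all $I$ and $y$.
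\end{lemma}
\begin{proof}
    Monotonicity is clear.
    If $x$ is available at $I$ and $Y\subseteq I+x$ is feasible, then $Y-x$ is a feasible ideal inside $I$.
    So all increments are $0$ or $1$.
    Now let $I,J,x,y$ be as in Eq.~\ref{eq:dr}, and suppose $\rho(I+x)=\rho(I)$.
    Take a feasible $X\subseteq I$ of size $\rho(I)$, and extend it to a feasible $Y\subseteq J+y$ of size $\rho(J+y)$.
    The ideal $Y\cap(I+x)$ is feasible and contains $X$, so it equals $X$.
    Thus $x\notin Y$, and so $y\notin Y$.
    This gives $Y\subseteq J$ and $\rho(J+y)=\rho(J)$.
\end{proof}

\paragraph{Swap Rounding}
The multilinear extension of a set function $h$ at a point $z$ is the expected value of $h$ on a random set containing each element $y$ independently with probability $z(y)$.
We use the following result for ordinary matroids.

\begin{theorem}[\cite{CVZ10}]\label{thm:swap}
    Given a point $z$ in the independent set polytope of a matroid, one can sample in polynomial time an independent set $X$ with $\Pr[y\in X]=z(y)$ and $\Pr[x,y\in X]\leq z(x)z(y)$ for all $x\neq y$.
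    If $h$ is monotone and submodular with $h(\varnothing)=0$, and its multilinear extension has value $\mu$ at $z$, then $\E[h(X)]\geq\mu$.
    If in addition all marginal returns of $h$ are at most one, then $\Pr[h(X)\leq(1-\delta)\mu]\leq e^{-\mu\delta^2/8}$ for all $\delta>0$.
\end{theorem}

\section{Polymatroid Relaxations of Poset Matroids}\label{sec:relax}

By Lemmas~\ref{lem:dr}.3 and~\ref{lem:rank}, the composition $X\mapsto\rho(\ideal X)$ is a polymatroid rank function.
Intersecting its polytope with the unit cube gives our relaxation,
\[
    P\triangleq\big\{z\in[0,1]^\univ \bigm\vert z(I)\leq\rho(I)\text{ for all }I\in\D\big\}.
\]
Submodular minimization over the ideals of a poset takes polynomial time \cite{Sch00}.
So, we can test membership in $P$ and find a violated ideal if there is one.
A point of $P$ may put mass on a letter without its prerequisites, in which case independent sampling need not produce an ideal.
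We single out the points for which it does.

\begin{definition}[Settled Point]
    A point $z\in[0,1]^\univ$ is \emph{settled} if $z(y)>0$ and $x\prec y$ imply $z(x)=1$.
    For a settled point, let $R(z)$ be the random ideal containing each letter $y$ independently with probability $z(y)$, and define
    \[
        F(z)\triangleq\E[f(R(z))],\qquad m_z(y)\triangleq\E\big[(f/R(z))(y)\big].
    \]
\end{definition}

Settled points of $P$ can be rounded without loss, because their fractional part lives in an ordinary matroid.

\begin{lemma}\label{lem:round}
    Given a settled $z\in P$, one can sample in polynomial time an ideal $A\in\F$ with $\E[\chi_A]=z$ and $\E[f(A)]\geq F(z)$.
\end{lemma}
\begin{proof}
    Let $S=\{y\mid z(y)=1\}$ and $Z=\{y\mid 0<z(y)<1\}$.
    Since $z$ is settled, $S\cup X$ is an ideal for every $X\subseteq Z$.
    Also $|S|=z(S)\leq\rho(S)$, so $S\in\F$.
    The poset matroid axioms make $\{X\subseteq Z\mid S\cup X\in\F\}$ a matroid with rank function $X\mapsto\rho(S\cup X)-|S|$.
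    The restriction of $z$ to $Z$ lies in its polytope, as $z(X)=z(S\cup X)-|S|$.
    By Lemma~\ref{lem:dr}.3, the function $X\mapsto f(S\cup X)-f(S)$ is monotone and submodular.
    Apply Theorem~\ref{thm:swap}, and let $A=S\cup X$.
\end{proof}

It remains to find a settled point of $P$ with large value.
One would like to settle a point by sliding mass down to missing prerequisites.
However, careless sliding can leave $P$, even if the starting point is an average of feasible ideals.

\begin{example}\label{ex:slide}
    Take six letters with $p\prec p_1$, $p\prec p_2$, $r_1\prec t$, and $r_2\prec t$.
    Let $\F$ consist of all ideals of size at most three, except for $\Phi=\{p,p_1,r_1\}$.
    Appendix~\ref{app:ex} verifies that this is a poset matroid.
    The average of the feasible ideals $\{p,p_1,p_2\}$ and $\{r_1,r_2,t\}$ has mass $1/2$ on every letter.
    Slide the mass of $p_2$ to $p$, and that of $t$ to $r_1$.
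    The result is settled, but it has mass $5/2$ on $\Phi$, whose rank is $2$.
    Had we sent the mass of $t$ to $r_2$, we would have obtained the average of the feasible ideals $\{p,p_1,r_2\}$ and $\{p,r_1,r_2\}$.
\end{example}

In Section~\ref{subsec:keys} we give inequalities which limit how much mass can slide into an ideal.
Then, Section~\ref{subsec:slide} shows that some slide is always safe.

\subsection{Spans and Keys}\label{subsec:keys}

For an ideal $\Phi$, define its \emph{span} and its set of \emph{keys} by
\[
    \sigma(\Phi)\triangleq\{y\in\univ\mid(\rho/\Phi)(y)=0\},\qquad
    K(\Phi)\triangleq\{x\in\Phi\mid x\prec y\text{ for some }y\notin\sigma(\Phi)\}.
\]
Note that $\Phi\subseteq\sigma(\Phi)$, that $K(\Phi)$ is an ideal, and that both sets are computable in polynomial time.
In Example~\ref{ex:slide}, the only key of $\Phi$ is $p$.
The second item below says that a feasible ideal cannot spend the rank belonging to the keys on other letters of $\Phi$.

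\begin{lemma}\label{lem:keys}
    For all $\Phi\in\D$ and $O\in\F$,
    \begin{enumerate}
        \item $|O\cap\sigma(\Phi)|\leq\rho(\Phi)$,
        \item $|O\cap(\Phi\setminus K(\Phi))|\leq\rho(\Phi)-|K(\Phi)|$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    By Lemma~\ref{lem:dr}.2, $|O|\leq\rho(\Phi\cup O)\leq\rho(\Phi)+|O\setminus\sigma(\Phi)|$, which gives 1.
    For 2, start from the feasible ideal $O\cap\Phi$ and add the letters of $K(\Phi)\setminus O$ along a linear extension.
    Suppose $x$ is added to the current ideal $J\subseteq\Phi$, and choose $y\succ x$ outside $\sigma(\Phi)$.
    Lemma~\ref{lem:dr}.1 gives $(\rho/J)(x)\geq(\rho/\Phi)(y)=1$, so $J+x$ is again feasible.
    Hence $(O\cap\Phi)\cup K(\Phi)$ is a feasible ideal inside $\Phi$, and has size at most $\rho(\Phi)$.
\end{proof}

\subsection{Sliding Toward Prerequisites}\label{subsec:slide}

We state the sliding lemma for integer vectors, since our algorithm moves one token at a time.
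Note that it does not let us choose the two letters involved.

\begin{lemma}\label{lem:slide}
    Let $\kappa\geq1$ and $w$ be integral, and suppose $w/\kappa\in P$ is not settled.
    Then there are letters $x\prec y$ with $w(x)<\kappa$ and $w(y)>0$ such that $(w+\chi_x-\chi_y)/\kappa\in P$.
\end{lemma}
\begin{proof}
    Call an ideal $I$ \emph{tight} if $w(I)=\kappa\rho(I)$.
    By Lemma~\ref{lem:dr}.3, tight ideals are closed under union and intersection.
    Call $(x,y)$ \emph{eligible} if $x\prec y$, $w(x)<\kappa$, and $w(y)>0$.
    By integrality, the move for an eligible pair leaves $P$ only if some tight ideal contains $x$ but not $y$.
    Suppose for contradiction that every eligible pair has such an ideal.

    Since $w/\kappa$ is not settled, we may fix $y$ such that $X=\{x\mid(x,y)\text{ is eligible}\}$ is nonempty.
    For $x\in X$, let $I_x$ be the smallest tight ideal containing $x$.
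    By our supposition, $w$ vanishes on every letter of $I_x$ strictly above $x$.
    In particular, $y\notin I_x$.
    Let $I'_x=\{x'\in I_x\mid x\not\preceq x'\}$, which is an ideal at which $x$ is available.
    Then,
    \[
        \kappa\rho(I_x)=w(I'_x)+w(x)<\kappa\rho(I'_x)+\kappa.
    \]
    So $\rho(I_x)=\rho(I'_x)$, and hence $(\rho/I'_x)(x)=0$.

    Now let $J=(\ideal y-y)\cup\bigcup_{x\in X}I_x$.
    The union of the $I_x$ is tight.
    Every other letter of $J$ lies strictly below $y$ and outside $X$, so it adds $\kappa$ to $w(J)$ and at most one to $\rho(J)$.
    Therefore $w(J)\geq\kappa\rho(J)$.
    The letter $y$ is available at $J$, and Lemma~\ref{lem:dr}.1 gives $(\rho/J)(y)\leq(\rho/I'_x)(x)=0$ for any $x\in X$.
    Thus $w(J+y)>\kappa\rho(J+y)$, contradicting $w/\kappa\in P$.
\end{proof}

\section{Filling In a Scaffold with Tokens}\label{sec:fill}

Fix positive integers $q$ and $N$.
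A \emph{scaffold} is a vector $b\in\{0,1,\ldots,q\}^\univ$, which stands for the point $b/q$.
Algorithm~\ref{alg:fill} inserts the scaffold once in each of $N$ rounds, by placing $b(y)$ tokens on every letter $y$.
A token remembers the \emph{round} in which it was created and its \emph{home}, the letter on which it was placed.
Its \emph{position} may later move down the poset.
We say a token lies \emph{above} $x$ if its position is strictly above $x$.
The \emph{load} $w(x)$ is the number of tokens positioned at $x$.
In round $j$ each letter has capacity $\kappa=jq$, and is \emph{full} if its load is $\kappa$.
Tokens of round $j$ are then \emph{new}, and all others are \emph{old}.

\begin{algorithm}[t]
    \caption{Token Fill-In}\label{alg:fill}
    \DontPrintSemicolon
    \For{$j\in\{1,\ldots,N\}$}
    {
        $\kappa\gets jq$\;
        place $b(y)$ new tokens on every letter $y$\;\label{al:place}
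        \While{an old token lies above a letter $x$ which is not full\label{al:old}}
        {
            move a token of smallest round among those above $x$ to $x$\;\label{al:old-move}
        }
        \lIf{some ideal $\Phi$ has $w(\Phi)>\kappa\rho(\Phi)$}{\Return{$\Phi$}\label{al:test}}
        \While{$w/\kappa$ is not settled\label{al:new}}
        {
            select $x\prec y$ as in Lemma~\ref{lem:slide}, and move a token from $y$ to $x$\;\label{al:new-move}
        }
    }
    \Return{the tokens}\;
\end{algorithm}

Raising the capacity opens gaps beneath the old tokens.
Line~\ref{al:old-move} closes these gaps oldest token first, without consulting the poset matroid.
Line~\ref{al:test} then checks the rank inequalities, and line~\ref{al:new-move} settles what remains while staying in $P$.
We say the algorithm \emph{fails} if it returns an ideal in line~\ref{al:test}.

\subsection{Feasibility}\label{subsec:feas}

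We first record what the algorithm maintains.
The key invariant is the following \emph{order property}:
\begin{quote}
    \emph{If a token is away from its home, then no token of a smaller round lies above its position.}
\end{quote}
In other words, a letter borrows tokens from above only until the letters above it come into use.

\begin{lemma}\label{lem:inv}
    Algorithm~\ref{alg:fill} runs in $\poly(n,q,N)$ time.
    Loads never exceed the capacity, and the order property holds at all times.
    At the end of each completed round, $w/\kappa$ is a settled point of $P$.
\end{lemma}
\begin{proof}
    Line~\ref{al:place} adds at most $q$ tokens to each letter, and tokens only move to letters which are not full.
    So $w\leq\kappa$ throughout.
    If the test in line~\ref{al:test} passes then $w/\kappa\in P$, and Lemma~\ref{lem:slide} supplies moves until the point is settled.
    There are at most $Nqn$ tokens, each moves at most $n$ times, and each move is found with at most $n^2$ membership tests for $P$.

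    We now check the order property.
    Line~\ref{al:place} preserves it, since the new tokens are at home and have the largest round.
    When a token moves down, it does not come to lie above any additional letter.
    So, for a move to $x$, we need only check that no token of a smaller round than the moved token lies above $x$.
    In line~\ref{al:old-move} this holds by the choice of the token.

    For line~\ref{al:new-move}, let $G$ be the set of letters with an old token above them when the first loop ends.
    Then $G$ is an ideal, and all of its letters are full.
    They stay full during the second loop, since a token could leave $y\in G$ only for a letter $x\prec y$ which is not full, and such an $x$ lies in $G$.
    Hence every move of the second loop goes to a letter $x\notin G$.
    No old token lies above such a letter, as required.
\end{proof}

The moves in line~\ref{al:old-move} can overload an ideal.
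The next lemma shows that this happens only when the scaffold violates an inequality from Lemma~\ref{lem:keys}.2.

\begin{lemma}\label{lem:cut}
    If Algorithm~\ref{alg:fill} fails and returns $\Phi$, then $b(\Phi\setminus K(\Phi))>q\cdot(\rho(\Phi)-|K(\Phi)|)$.
\end{lemma}
\begin{proof}
    Suppose the failure occurs in round $j$, and let $\kappa_0=\kappa-q$.
    Let $u$ be the load vector before this round.
    Let $S=\{x\mid u(x)=\kappa_0\}$ if $j>1$, and $S=\varnothing$ if $j=1$.
    Write $K=K(\Phi)$ and $K'=K\cap S$.
    Both are ideals.
    We claim that, when line~\ref{al:test} is reached,
    \begin{equation}\label{eq:old}
        \text{at most }\kappa_0\cdot(\rho(\Phi)-|K'|)\text{ old tokens are positioned in }\Phi\setminus K'.
    \end{equation}
    This is trivial for $j=1$, so assume $j>1$.
    Consider an old token positioned at $x\in\Phi\setminus K'$, which began the round at $y\succeq x$.
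    Then $y\notin K'$, because $K'$ is an ideal.
    If $y=x$, then $y\in\Phi\subseteq\sigma(\Phi)$.
    If $y\succ x$, then $x\in S$ because $u/\kappa_0$ is settled.
    So $x\notin K$, and the definition of keys again gives $y\in\sigma(\Phi)$.
    The number of tokens in Eq.~\ref{eq:old} is therefore at most
    \[
        u(\sigma(\Phi)\setminus K')=u(\sigma(\Phi))-\kappa_0|K'|.
    \]
    By Lemmas~\ref{lem:round} and~\ref{lem:inv}, $u/\kappa_0$ is a convex combination of characteristic vectors of feasible ideals.
    So Lemma~\ref{lem:keys}.1 gives $u(\sigma(\Phi))\leq\kappa_0\rho(\Phi)$, proving Eq.~\ref{eq:old}.

    At line~\ref{al:test} all new tokens are still at home, and $w(K')\leq\kappa|K'|$.
    Hence,
    \[
        \kappa\rho(\Phi)<w(\Phi)\leq\kappa|K'|+\kappa_0\cdot(\rho(\Phi)-|K'|)+b(\Phi\setminus K').
    \]
    Rearranging gives $b(\Phi\setminus K')>q\cdot(\rho(\Phi)-|K'|)$.
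    Subtracting $b(K\setminus K')\leq q|K\setminus K'|$ completes the proof.
\end{proof}

\subsection{Value}\label{subsec:value}

Suppose now that Algorithm~\ref{alg:fill} does not fail.
In this section all positions are final positions, and $Q\triangleq Nq$ is the final capacity.
We replay the tokens in order of their rounds.
For $j\in\{0,\ldots,N\}$, let $G_j$ be the set of letters above which lies some token of round at most $j$, and define
\[
    z_j(x)\triangleq
    \begin{cases}
        1,&\text{if }x\in G_j,\\
        Q^{-1}\cdot|\{\text{tokens at $x$ of round at most $j$}\}|,&\text{otherwise.}
    \end{cases}
\]
Each $z_j$ is settled, since $z_j(y)>0$ and $x\prec y$ imply $x\in G_j$.
The final loads are settled, so the letters of $G_N$ are full.
This gives
\[
    0=z_0\leq z_1\leq\ldots\leq z_N=w/Q\in P.
\]
The next lemma says that each step of this trajectory gains at least what the scaffold asks for, as though its prerequisites were free.

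\begin{lemma}\label{lem:gain}
    For all $j\in\{1,\ldots,N\}$, we have $N\cdot(F(z_j)-F(z_{j-1}))\geq m_{z_j}^\intercal b/q$.
\end{lemma}
\begin{proof}
    We first show that
    \begin{equation}\label{eq:step}
        F(z_j)-F(z_{j-1})\geq\sum_{x\in\univ}\big(z_j(x)-z_{j-1}(x)\big)\cdot\max_{y\succeq x}m_{z_j}(y).
    \end{equation}
    Draw independent uniform thresholds $\theta_x\in(0,1]$, and let $R_i=\{x\mid\theta_x\leq z_i(x)\}$.
    Then $R_{j-1}\subseteq R_j$ are ideals, distributed as $R(z_{j-1})$ and $R(z_j)$.
    Add the letters of $R_j\setminus R_{j-1}$ to $R_{j-1}$ along a fixed linear extension, and let $C_x$ be the current ideal when $x$ is added.
    So, $f(R_j)-f(R_{j-1})$ is the sum of $(f/C_x)(x)$ over $x\in R_j\setminus R_{j-1}$.

    Fix $x$ and $y\succeq x$.
    Let $W$ be defined like $R_j$, but with $\theta_x$ replaced by an independent copy.
    Then $W$ is an ideal distributed as $R(z_j)$, and it is independent of the event $x\in R_j\setminus R_{j-1}$.
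    This event has probability $z_j(x)-z_{j-1}(x)$.
    When it occurs we have $C_x\subseteq R_j-x\subseteq W$, so Lemma~\ref{lem:dr}.1 gives $(f/C_x)(x)\geq(f/W)(y)$.
    Taking expectations, choosing the best $y$, and summing over $x$ proves Eq.~\ref{eq:step}.

    Now consider a token of round $j$ with home $y$ and position $x\preceq y$.
    If $x\in G_{j-1}$, then a token of smaller round lies above $x$, and the order property forces $x=y$.
    In this case $z_j(y)=1$, and so $m_{z_j}(y)=0$.
    If $x\notin G_{j-1}$, then $Q\cdot(z_j(x)-z_{j-1}(x))$ is at least the number of tokens of round $j$ at $x$.
    Since $m_{z_j}\geq0$, the right side of Eq.~\ref{eq:step} is thus at least $1/Q$ times the sum of $m_{z_j}$ over the homes of the tokens of round $j$.
    That sum is $m_{z_j}^\intercal b$.
\end{proof}

We combine the steps into one inequality.
Let $\beta\triangleq N/(N+1)$, and define
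\begin{equation}\label{eq:c}
    c\triangleq\sum_{j=1}^N\omega_j m_{z_j},\qquad\text{where }\omega_j\triangleq\frac{\beta^{N-j+1}}{N}.
\end{equation}
The weights sum to $1-\beta^N\leq 1$.
Moreover, $(1+1/N)^{N+1}\geq e$ gives $1-\beta^N\geq1-1/e-1/N$.

\begin{theorem}\label{thm:cert}
    Suppose Algorithm~\ref{alg:fill} does not fail.
    Then $z_N$ is a settled point of $P$, and for every ideal $O$ and every $\lambda\in[0,1]$,
    \[
        c^\intercal(\lambda\chi_O-b/q)\geq\lambda\cdot(1-1/e-1/N)\cdot f(O)-F(z_N).
    \]
\end{theorem}
\begin{proof}
    The first claim is part of Lemma~\ref{lem:inv}.
    By monotonicity and Lemma~\ref{lem:dr}.2, every ideal $W$ satisfies $f(O)\leq f(W)+\sum_{y\in O}(f/W)(y)$.
    Taking $W=R(z_j)$ gives $f(O)\leq F(z_j)+m_{z_j}^\intercal\chi_O$.
    As $F(z_j)\geq0$, it follows that $\lambda m_{z_j}^\intercal\chi_O\geq\lambda f(O)-F(z_j)$.
    Subtracting the inequality of Lemma~\ref{lem:gain},
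    \[
        m_{z_j}^\intercal(\lambda\chi_O-b/q)\geq\lambda f(O)-\big((N+1)F(z_j)-NF(z_{j-1})\big).
    \]
    Multiply by $\omega_j$ and sum over $j$.
    The last term telescopes,
    \[
        \sum_{j=1}^N\big(\beta^{N-j}F(z_j)-\beta^{N-j+1}F(z_{j-1})\big)=F(z_N)-\beta^NF(0)=F(z_N),
    \]
    and the result follows.
\end{proof}

\section{Searching for a Scaffold}\label{sec:search}

Every run of Algorithm~\ref{alg:fill} makes progress.
If it fails, then Lemma~\ref{lem:cut} separates the scaffold from all feasible ideals.
If it returns a point of low value, then Theorem~\ref{thm:cert} separates the scaffold from an optimal ideal.
So, we repeatedly move the scaffold in the separating direction.

\subsection{Poset Matroid Constraints}\label{subsec:main}

Algorithm~\ref{alg:search} takes an accuracy $\delta\in(0,1/10)$ and a bound $M>0$ such that $(f/I)(y)\leq M$ for all ideals $I$ and letters $y$.
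Its parameters are
\[
    N\triangleq\lceil1/\delta\rceil,\qquad q\triangleq\lceil2n/\delta\rceil,\qquad T\triangleq n^2q^2+1.
\]
We cannot evaluate $c$ exactly.
In line~\ref{al:est} we replace each $m_{z_j}(y)$ in Eq.~\ref{eq:c} by the mean of $\lceil n^2\delta^{-2}\ln(2TNn/\delta)\rceil$ fresh samples, which gives a vector $\hat c\in[0,M]^\univ$.
By Hoeffding's inequality and a union bound, with probability at least $1-\delta$ every iteration that reaches line~\ref{al:est} satisfies
\begin{equation}\label{eq:est}
    \lVert\hat c-c\rVert_\infty\leq\delta M/n.
\end{equation}

\begin{algorithm}[t]
    \caption{Scaffold Search}\label{alg:search}
    \DontPrintSemicolon
    $s\gets0$ and $\mathcal{Z}\gets\varnothing$\;
    \For{$T$ iterations}
    {
        run Algorithm~\ref{alg:fill} on the scaffold $b=\lfloor qs\rfloor$\;\label{al:call}
        \If{it fails and returns $\Phi$}
        {
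            $g\gets-\chi_{\Phi\setminus K(\Phi)}$\;
        }
        \Else
        {
            add $z_N$ to $\mathcal{Z}$\;
            $g\gets\hat c/M$, where $\hat c$ estimates Eq.~\ref{eq:c}\;\label{al:est}
        }
        $s\gets$ the point of $[0,1]^\univ$ nearest to $s+g/(nq)$\;\label{al:step}
    }
    \Return{$\mathcal{Z}$}\;
\end{algorithm}

\begin{lemma}\label{lem:search}
    Fix $O\in\F$ and $\lambda\in[0,1]$.
    If Eq.~\ref{eq:est} always holds, then some $z\in\mathcal{Z}$ satisfies
    \[
        F(z)\geq\lambda\cdot(1-1/e-\delta)\cdot f(O)-3\delta M.
    \]
\end{lemma}
\begin{proof}
    Suppose not, and let $s^\star=\lambda\chi_O$.
    We claim that every iteration satisfies
    \begin{equation}\label{eq:margin}
        g^\intercal(s^\star-s)\geq1/q.
    \end{equation}
    If Algorithm~\ref{alg:fill} fails, let $U=\Phi\setminus K(\Phi)$ and $r=\rho(\Phi)-|K(\Phi)|$.
    Lemma~\ref{lem:cut} and integrality give $s(U)\geq b(U)/q\geq r+1/q$.
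    Lemma~\ref{lem:keys}.2 gives $s^\star(U)\leq|O\cap U|\leq r$, so Eq.~\ref{eq:margin} holds.
    Otherwise, Theorem~\ref{thm:cert} and our supposition give $c^\intercal(s^\star-b/q)\geq3\delta M$.
    Replacing $b/q$ by $s$ loses at most $nM/q\leq\delta M$.
    By Eq.~\ref{eq:est}, replacing $c$ by $\hat c$ loses at most another $\delta M$.
    Thus $g^\intercal(s^\star-s)\geq\delta\geq1/q$.

    In both cases $\lVert g\rVert_2^2\leq n$.
    Projection onto the cube does not increase the distance to $s^\star$.
    So, by Eq.~\ref{eq:margin}, line~\ref{al:step} decreases $\lVert s-s^\star\rVert_2^2$ by at least
    \[
        \frac{2}{nq}\cdot\frac1q-\frac{n}{(nq)^2}=\frac{1}{nq^2}.
    \]
    This quantity starts at no more than $n$, so it is negative after $T$ iterations, a contradiction.
\end{proof}

Rounding the points of $\mathcal{Z}$ now gives Main Result~\ref{mr:main}.

\begin{theorem}\label{thm:main}
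    Let $\F$ be a poset matroid, $f$ a monotone DR-submodular function with $f(\varnothing)=0$, and $\OPT=\max_{O\in\F}f(O)$.
    For every $\varepsilon>0$, one can sample $A\in\F$ with
    \[
        \E[f(A)]\geq(1-1/e-\varepsilon)\cdot\OPT
    \]
    in $\poly(|\univ|,1/\varepsilon)$ time.
\end{theorem}
\begin{proof}
    We may assume $\varepsilon<1/2$.
    For each minimal letter $x$ with $\{x\}\notin\F$, delete $x$ and all letters above it.
    No feasible ideal contains a deleted letter, and if nothing remains we output $\varnothing$.
    Let $M$ be the largest value of $f(\{x\})$ over the remaining minimal letters.
    Then $M\leq\OPT$, and Lemma~\ref{lem:dr}.1 gives $(f/I)(y)\leq M$ for all $I$ and $y$.
    If $M=0$ then $f$ is identically zero, so assume $M>0$.

    Run Algorithm~\ref{alg:search} with $\delta=\varepsilon/5$.
    Round every point of $\mathcal{Z}$ using Lemma~\ref{lem:round}, and output the best ideal obtained (or $\varnothing$ if there is none).
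    By Lemma~\ref{lem:inv}, this takes $\poly(n,1/\varepsilon)$ time.
    Apply Lemma~\ref{lem:search} with $\lambda=1$ and an optimal $O$.
    With probability at least $1-\delta$, some $z\in\mathcal{Z}$ has $F(z)\geq(1-1/e-4\delta)\cdot\OPT$.
    Conditioned on $\mathcal{Z}$, the output has expected value at least $\max_{z\in\mathcal{Z}}F(z)$.
    Therefore,
    \[
        \E[f(A)]\geq(1-\delta)(1-1/e-4\delta)\cdot\OPT\geq(1-1/e-\varepsilon)\cdot\OPT.\qedhere
    \]
\end{proof}

\subsection{Additional Knapsack Constraints}\label{subsec:knap}

Let $a_1,\ldots,a_d\in\mathbb{R}_+^\univ$ be order-consistent costs with budgets $B_1,\ldots,B_d\geq0$.
Every token is positioned at or below its home, so the output of Algorithm~\ref{alg:fill} satisfies
\begin{equation}\label{eq:cost}
    a_i^\intercal z_N\leq a_i^\intercal b/q.
\end{equation}
Hence it is enough to keep the scaffold within budget, and to make the letters small enough for the rounding to be concentrated.

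\begin{theorem}\label{thm:knap}
    Fix $d\geq1$ and $\varepsilon>0$.
    Let $\F$ and $f$ be as in Theorem~\ref{thm:main}, and let $\OPT$ be the maximum of $f(O)$ over $O\in\F$ with $a_i(O)\leq B_i$ for all $i$.
    In polynomial time, one can sample an ideal satisfying these constraints whose expected value is at least $(1-1/e-\varepsilon)\cdot\OPT$.
\end{theorem}
\begin{proof}
    Assume $\varepsilon<1/2$, and let $\delta=\varepsilon/(4d+17)$ and $C=\lceil d/\delta^4\rceil$.
    We enumerate all $H\in\F$ within budget with $|H|\leq C$.
    Each such $H$ is a candidate solution, and when $f(H)>0$ we generate further candidates from it as described below.
    We output the best candidate which is within budget.

    Let $O$ be optimal.
    We may assume $|O|>C$, since otherwise $O$ is a candidate.
    Order $O$ greedily, each time adding an available letter of $O$ with the largest marginal return.
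    We analyze the case where $H$ consists of the first $C$ letters, and put $M=f(H)/C$.
    Take any $y\in O\setminus H$.
    At each of the first $C$ greedy steps, some letter $x\preceq y$ of $O$ was available.
    So, by Lemma~\ref{lem:dr}.1, each of these steps gained at least $(f/J)(y)$ for every ideal $J\supseteq H$.
    This shows
    \begin{equation}\label{eq:small}
        (f/J)(y)\leq M\qquad\text{for all }y\in O\setminus H\text{ and all ideals }J\supseteq H.
    \end{equation}
    If $M=0$, then Eq.~\ref{eq:small} and Lemma~\ref{lem:dr}.2 give $\OPT=0$.
    So assume $M>0$.

    We now form a residual instance.
    Let $B'_i=B_i-a_i(H)$.
    From $\univ\setminus H$, delete each letter $x$ available at $H$ with $(f/H)(x)>M$, together with all letters above it.
    Also delete each letter $y$ with $a_i(y)>\delta^3B'_i$ for some $i$.
    By order-consistency, the deleted letters form an upward closed set.
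    Let $\univ'$ be the poset of remaining letters, and for its ideals $I$ define
    \[
        f'(I)=f(H\cup I)-f(H),\qquad\F'=\{I\mid H\cup I\in\F\}.
    \]
    Then $\F'$ is a poset matroid and $f'$ is monotone and DR-submodular.
    All marginal returns of $f'$ are at most $M$, by Lemma~\ref{lem:dr}.1.
    By Eq.~\ref{eq:small}, the first rule deletes no letter of $O$.
    The second deletes at most $d/\delta^3$ letters of $O$.
    So, by Lemma~\ref{lem:dr}.2 and Eq.~\ref{eq:small}, the ideal $O'=O\cap\univ'\in\F'$ satisfies
    \begin{equation}\label{eq:resid}
        f(H)+f'(O')\geq\OPT-dM/\delta^3\geq(1-\delta)\cdot\OPT.
    \end{equation}
    If $\univ'$ is empty, then $H$ itself is good enough.
    Otherwise, drop the constraints with $B'_i=0$, as they give zero cost to all of $\univ'$, and rescale the others so that $B'_i=1$.
    All costs on $\univ'$ are now at most $\delta^3$.

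    Run Algorithm~\ref{alg:search} on the residual instance, with one change.
    Whenever an iteration begins with $a_i^\intercal s>1-\delta/2$ for some $i$, set $g=-a_i$ and go directly to line~\ref{al:step}.
    For $s^\star=(1-\delta)\chi_{O'}$, such an iteration has $g^\intercal(s^\star-s)\geq\delta/2\geq1/q$ and $\lVert g\rVert_\infty\leq1$.
    So the proof of Lemma~\ref{lem:search} applies with $\lambda=1-\delta$.
    Write $F'$ for the extension of $f'$.
    Using Eq.~\ref{eq:cost}, with probability at least $1-\delta$ some $z\in\mathcal{Z}$ satisfies $a_i^\intercal z\leq1-\delta/2$ for all $i$, and
    \begin{equation}\label{eq:frac}
        F'(z)\geq(1-\delta)(1-1/e-\delta)\cdot f'(O')-3\delta M.
    \end{equation}

    Round each point of $\mathcal{Z}$ as in Lemma~\ref{lem:round}, and make the union of $H$ with the result a candidate.
    Let $A=S\cup X$ be the rounding of the point $z$ above, in the notation of that proof.
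    By the negative correlation in Theorem~\ref{thm:swap}, $a_i(A)$ has variance at most $\sum_y a_i(y)^2z(y)\leq\delta^3$.
    Chebyshev's inequality then gives $\Pr[a_i(A)>1]\leq4\delta$.
    Next, apply Theorem~\ref{thm:swap} to $h(X)=(f'(S\cup X)-f'(S))/M$, for which $\mu=(F'(z)-f'(S))/M$.
    If $\mu\geq\delta^{-3}$, then $f'(A)\geq(1-\delta)F'(z)$ except with probability $e^{-1/(8\delta)}\leq8\delta$.
    If $\mu<\delta^{-3}$, then always $f'(A)\geq f'(S)\geq F'(z)-\delta f(H)$.

    Altogether, with probability at least $1-(4d+9)\delta$, the ideal $H\cup A$ is within budget and $f'(A)\geq(1-\delta)F'(z)-\delta f(H)$.
    In this case, $M\leq f(H)\leq\OPT$ together with Eqs.~\ref{eq:frac} and~\ref{eq:resid} gives
    \[
        f(H\cup A)\geq(1-1/e-3\delta)\cdot(f(H)+f'(O'))-4\delta\cdot\OPT\geq(1-1/e-8\delta)\cdot\OPT.
    \]
    So the output has expected value at least $(1-1/e-(4d+17)\delta)\cdot\OPT$.
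    There are $n^{O(C)}$ choices of $H$, and each is processed in polynomial time.
\end{proof}

\appendix

\section{Verifying Example~\ref{ex:slide} Is a Poset Matroid}\label{app:ex}

Every ideal contained in a member of $\F$ is again a member, so only the exchange axiom needs checking.
Let $X,Y\in\F$ with $|X|<|Y|$, and let $y$ be a minimal letter of $Y\setminus X$.
Then $X+y$ is an ideal of size at most three, so it is feasible unless it equals $\Phi=\{p,p_1,r_1\}$.
In that case $X$ is $\{p,p_1\}$ or $\{p,r_1\}$, and $|Y|=3$.
Since $Y\neq\Phi$, the ideal $Y$ contains one of $p_2$, $r_2$, and $t$.
As $r_2\prec t$, it contains $p_2$ or $r_2$.
Both letters are available at $X$, and adding either one gives an ideal of size three other than $\Phi$.\hfill$\square$

\end{document}
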